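\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{esint}
\usepackage{enumitem}
\setenumerate{label={\rm (\alph{*})}}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\bd}{\mathrm{BD}}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\locc}{\mathrm{loc}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\lin}{\mathrm{Lin}}
\renewcommand{\leq}{\leqslant}
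\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Critical differentiability of $\bv^\A$--maps]{An elementary proof of critical $\lebe^p$--differentiability of $\bv^\A$--maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self--contained proof of a theorem of Gmeineder and Rai\c{t}\u{a}: if a first order, homogeneous differential operator $\A$ has finite dimensional null--space, then maps of locally bounded $\A$--variation on $\R^n$ are $\lebe^{n/(n-1)}$--differentiable almost everywhere. The proof needs no Calder\'on--Zygmund theory, and it includes a direct derivation of the limiting Sobolev inequality for $\A$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $n\geq2$ and $1\leq p<\infty$. A map $u$ on $\R^n$ is called \emph{$\lebe^p$--differentiable} at $x$ if, for some linear map $M$,
\begin{align*}
\left(\fint_{\ball_r(x)}|u(y)-u(x)-M(y-x)|^p\dif y\right)^{\frac1p}=o(r)\qquad\text{as }r\downarrow0.
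\end{align*}
Maps of bounded variation have this property $\Ln$--a.e.\ for $p=n/(n-1)$, see \cite[Thm.~6.1]{EG}. The classical argument does not apply to the space $\bd$, where only the symmetric gradient $\mathcal{E}u$ is a measure, since by \textsc{Ornstein}'s Non--inequality \cite{Ornstein} the full gradient need not be one. For $\bd$--maps, approximate differentiability is due to \textsc{Haj\l{}asz} \cite{Haj}, the case $p=1$ to \textsc{Ambrosio}, \textsc{Coscia}, and \textsc{Dal Maso} \cite{ACDM}, and the range $p<n/(n-1)$ to \textsc{Alberti}, \textsc{Bianchini}, and \textsc{Crippa} \cite{ABC}. The critical exponent was reached by \textsc{Jesenko} and \textsc{Schmidt} \cite{JS} and, independently and for a whole class of operators, by \textsc{Gmeineder} and \textsc{Rai\c{t}\u{a}} \cite{GR2}.

The purpose of this note is to prove the latter result from first principles. To state it, fix finite dimensional Euclidean spaces $V,W$ and maps $A_1,\ldots,A_n\in\lin(V,W)$, and put
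\begin{align}\label{eq:A}
\A u:=\sum_{j=1}^nA_j\partial_ju\qquad\text{for }u\colon\R^n\to V.
\end{align}
The space $\bv^\A_{\locc}(\R^n)$ consists of those $u\in\lebe^1_{\locc}(\R^n,V)$ for which $\A u$ is a locally finite measure. As in \cite{GR2}, \emph{FDN} stands for the condition that the distributional solutions of $\A u=0$ on $\R^n$ form a finite dimensional space.

\begin{theorem}[{\cite[Thm.~1.1]{GR2}}]\label{thm:main}
Suppose that the operator \eqref{eq:A} has FDN. Then every map in $\bv^\A_{\locc}(\R^n)$ is $\lebe^{n/(n-1)}$--differentiable $\Ln$--almost everywhere.
\end{theorem}

Since $\mathcal{E}u=0$ only for infinitesimal rigid motions, the theorem applies to $\A=\mathcal{E}$.

\begin{corollary}
Every map in $\bd_{\locc}(\R^n)$ is $\lebe^{n/(n-1)}$--differentiable $\Ln$--almost everywhere.
\end{corollary}

The proof in \cite{GR2} combines the differentiability theorem for potentials from \cite{ABC}, the Sobolev embedding on balls from \cite{GR}, the Poincar\'e inequality from \cite{BDG}, and estimates for projections onto $\ker\A$. The simplest proof known to us is due to \textsc{Rai\c{t}\u{a}} \cite{Raita}; it covers the larger class of elliptic and canceling operators, which we do not treat. It dispenses with the projections, but it still rests on two substantial theorems, each of which uses singular integrals: the result of \cite{ABC}, and \textsc{Van Schaftingen}'s inequality \cite{VS}
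\begin{align}\label{eq:VS}
\|u\|_{\lebe^{n/(n-1)}}\leq c\|\A u\|_{\lebe^1},\qquad u\in\hold^\infty_c(\R^n,V),
\end{align}
which for $\A=\mathcal{E}$ goes back to \textsc{Strauss} \cite{Strauss}.

We quote neither theorem. Both are replaced by short computations with a single averaging operator $u\mapsto U(\cdot,t)$, whose derivative in the radius $t$ is an average of $\A u$ over a half--ball. Integrating over all radii bounds $|u(x)|$ by the Riesz potential of the part of $|\A u|$ that lies in \emph{any} half--space with $x$ on its boundary. A suitable choice of half--space and Fubini's Theorem then give \eqref{eq:VS}. Taking instead for $t$ the distance to a set where the maximal function of $\A u$ is bounded, we obtain a $\sobo^{1,2}$--map that is tangent to $u$ at almost every point of that set. This gives $\lebe^1$--differentiability. Besides calculus and basic properties of Sobolev functions, we only use Plancherel's Theorem and Lebesgue's Differentiation Theorem for measures.

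Several ingredients have precedents. Lemma~\ref{lem:average} is a form of the representation formulas of \textsc{Sobolev} and \textsc{Smith} \cite{Smith}; one--sided kernels of this kind are used for trace inequalities in \cite{GRVS}. Estimates for the interaction of separated masses are central to \textsc{Stolyarov}'s work on Maz'ya's $\Phi$--inequalities \cite{Stolyarov}, and a discrete form of the last step in the proof of Proposition~\ref{prop:sobolev} appears in the paper of \textsc{Long} and \textsc{Zou} \cite[Sec.~2.3]{LZ}. Lemma~\ref{lem:L1} follows the scheme of \textsc{Calder\'on} and \textsc{Zygmund} \cite{CZ} of comparing $u$ with a regular map near density points of a closed set. It does so by mollifying with variable radius, a device used for truncation by \textsc{M\"uller} \cite{Muller} (cp.\ also \cite{BDG2}). The passage from $\lebe^1$ to the critical exponent by a cut--off and \eqref{eq:VS} follows \cite{Raita}. What we have not found in the literature are the derivation of \eqref{eq:VS} from the half--space bound and the direct proof of Lemma~\ref{lem:L1}.

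Section~\ref{sec:prel} contains the construction of the averages and the proof of \eqref{eq:VS}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

From now on $\A$ has FDN and $q:=n/(n-1)$, so that $1<q\leq2$. Balls $\ball_r(x)$ are open, and $c$ denotes constants that depend only on $n$ and $\A$. With the symbol $\A[\xi]:=\sum_j\xi_jA_j$, the product rule for smooth scalar $\rho$ reads
\begin{align}\label{eq:leibniz}
\A(\rho u)=\rho\,\A u+\A[\nabla\rho]u.
\end{align}

The hypothesis FDN enters only through the following lemma.

\begin{lemma}\label{lem:average}
\leavevmode
\begin{enumerate}
\item\label{it:L2} Every compactly supported Lipschitz map $g\colon\R^n\to V$ satisfies $\|\D g\|_{\lebe^2}\leq c\|\A g\|_{\lebe^2}$.
\item\label{it:av} For each unit vector $e\in\R^n$ there is $\varphi\in\hold^\infty_c(\ball_1(0))$, with $\int\varphi=1$ and $|\varphi|\leq c$, such that for all $u\in\bv^\A_{\locc}(\R^n)$ the averages
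\begin{align*}
U(x,t):=\int\varphi(z)\,u(x+tz)\dif z,\qquad x\in\R^n,\ t>0,
\end{align*}
satisfy
\begin{align}\label{eq:dt}
|\partial_tU(x,t)|\leq c\,t^{-n}|\A u|\big(\{y\in\ball_t(x)\colon(y-x)\cdot e>0\}\big).
\end{align}
The constants do not depend on $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{P}_l(V)$ be the space of $V$--valued homogeneous polynomials of degree $l$. Non--zero homogeneous polynomials of distinct degrees are linearly independent. By FDN, there is thus $l\geq1$ such that $\A\colon\mathcal{P}_l(V)\to\mathcal{P}_{l-1}(W)$ is injective. We fix a linear left inverse $T$.

\ref{it:L2} If $\xi\in\R^n$ and $v\in V$ are non--zero, then so is $\A\big((x\cdot\xi)^lv\big)=l(x\cdot\xi)^{l-1}\A[\xi]v$. Hence $|\xi||v|\leq c|\A[\xi]v|$ by compactness of spheres. Apply this to the real and imaginary parts of $\hat g(\xi)$ and use Plancherel's Theorem.

\ref{it:av} Suppose first that $u$ is smooth, and let $p_y\in\mathcal{P}_l(V)$ be the term of degree $l$ in its Taylor expansion at $y$. Then $\A p_y$ is the term of degree $l-1$ in the expansion of $\A u$. So the identity $p_y=T\A p_y$ takes the form
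\begin{align*}
p_y(z)=\sum_{|\beta|=l-1}Q_\beta(z)\,\partial^\beta\A u(y),
\end{align*}
with $\lin(W,V)$--valued polynomials $Q_\beta$ that do not depend on $u$ or $y$. For $f(t):=u(x+tz)$, the product rule gives a telescoping sum:
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\sum_{j<l}\frac{(-t)^j}{j!}f^{(j)}(t)=\frac{(-t)^{l-1}}{(l-1)!}f^{(l)}(t)=l(-t)^{l-1}p_{x+tz}(z).
\end{align*}
Since $(-t)^{|\alpha|}(\partial^\alpha u)(x+tz)=(-\partial_z)^\alpha[u(x+tz)]$, and likewise for $\A u$, this says that
\begin{align*}
\partial_t\sum_{|\alpha|<l}\frac{z^\alpha}{\alpha!}(-\partial_z)^\alpha[u(x+tz)]=l\sum_{|\beta|=l-1}Q_\beta(z)(-\partial_z)^\beta[(\A u)(x+tz)].
\end{align*}
Fix $\eta_0\in\hold^\infty_c(\ball_{1/2}(0))$ of integral one. We multiply by $\eta(z):=\eta_0(z-e/2)$ and integrate by parts in $z$. The outcome is
\begin{align}\label{eq:identity}
\partial_tU(x,t)=t^{-n}\int\psi\Big(\frac{y-x}{t}\Big)\dif\A u(y),
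\end{align}
where $U$ is formed with the first of the two kernels
\begin{align*}
\varphi:=\sum_{|\alpha|<l}\frac{\partial^\alpha(z^\alpha\eta)}{\alpha!},\qquad\psi:=l\sum_{|\beta|=l-1}\partial^\beta(\eta Q_\beta).
\end{align*}
For fixed $(x,t)$, each side of \eqref{eq:identity} pairs $u$ with a test function, so the identity extends to $u\in\bv^\A_{\locc}(\R^n)$ by mollification. Finally, $\int\varphi=\int\eta=1$, and both kernels are bounded uniformly in $e$ and supported in $\ball_{1/2}(e/2)\subset\{z\colon|z|<1,\ z\cdot e>0\}$. This proves \eqref{eq:dt}.
\end{proof}

Note that $U$ is smooth on $\R^n\times(0,\infty)$, and that $U(x,t)\to u(x)$ as $t\downarrow0$ at each Lebesgue point $x$ of $u$.

\begin{proposition}[Sobolev Inequality]\label{prop:sobolev}
If $u\in\bv^\A_{\locc}(\R^n)$ has compact support, then
\begin{align*}
\|u\|_{\lebe^q}\leq c\,|\A u|(\R^n).
\end{align*}
\end{proposition}

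\begin{proof}
By mollification and Fatou's Lemma we may take $u\in\hold^\infty_c(\R^n,V)$. Put $\mu:=|\A u|\Ln$. Since $U(x,t)\to0$ as $t\to\infty$, integrating \eqref{eq:dt} over $t\in(0,\infty)$ gives
\begin{align}\label{eq:half}
|u(x)|\leq c\int_{\{y\colon(y-x)\cdot e>0\}}\frac{\dif\mu(y)}{|x-y|^{n-1}}\qquad\text{for all }x\in\R^n\text{ and all }e\neq0.
\end{align}
We may therefore assume $\mu\neq0$. The potential $I(x):=\int|x-z|^{1-n}\dif\mu(z)$ is then positive and finite, and $|u|\leq cI$. Hence
\begin{align*}
|u(x)|^q\leq c\,I(x)^{q-1}|u(x)|=c\,I(x)^{q-2}\int\frac{|u(x)|}{|x-z|^{n-1}}\dif\mu(z).
\end{align*}
Inside the last integral we apply \eqref{eq:half} with $e=x-z$, that is, with the half--space facing away from $z$. If $(y-x)\cdot(x-z)>0$, then $|y-z|^2>|x-y|^2+|x-z|^2$. Thus $x$ lies in the lens
\begin{align*}
\Lambda(y,z):=\ball_d(y)\cap\ball_d(z),\qquad d:=|y-z|,
\end{align*}
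and by Fubini's Theorem
\begin{align}\label{eq:triple}
\int|u|^q\dif x\leq c\iint\left(\int_{\Lambda(y,z)}\frac{I(x)^{q-2}\dif x}{|x-y|^{n-1}|x-z|^{n-1}}\right)\dif\mu(y)\dif\mu(z).
\end{align}

For $x\in\Lambda(y,z)$ we have $\ball_d(z)\subset\ball_{2d}(x)$, so $I(x)\geq(2d)^{1-n}\mu(\ball_d(z))$. As $q\leq2$ and $(n-1)(2-q)=n-2$, this gives the first of the two relations
\begin{align*}
I(x)^{q-2}\leq(2d)^{n-2}\mu(\ball_d(z))^{q-2},\qquad\int_{\Lambda(y,z)}\frac{\dif x}{|x-y|^{n-1}|x-z|^{n-1}}=c\,d^{2-n}.
\end{align*}
The second follows by scaling; the integral is finite because the lens is bounded and the two singularities are integrable and distinct. The powers of $d$ cancel, so the bracket in \eqref{eq:triple} is at most $c\,\mu(\ball_{|y-z|}(z))^{q-2}$.

Now fix $z$ and put $m(s):=\mu(\ball_s(z))$, a non--decreasing $\hold^1$--function. The points $y$ with $m(|y-z|)=0$ form a $\mu$--null set, and in polar coordinates about $z$ we find
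\begin{align*}
\int m(|y-z|)^{q-2}\dif\mu(y)=\int_{\{m>0\}}m(s)^{q-2}m'(s)\dif s=\frac{\mu(\R^n)^{q-1}}{q-1}.
\end{align*}
Integration in $z$ yields $\int|u|^q\dif x\leq c\,\mu(\R^n)^q$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first treat the exponent $p=1$.

\begin{lemma}\label{lem:L1}
Every $u\in\bv^\A_{\locc}(\R^n)$ is $\lebe^1$--differentiable $\Ln$--almost everywhere.
\end{lemma}

\begin{proof}
The claim is local, so by \eqref{eq:leibniz} we may assume that $u$ has compact support. Put $\mu:=|\A u|$ and, for $k\in\N$,
\begin{align*}
E_k:=\{x\in\R^n\colon\mu(\ball_r(x))\leq kr^n\text{ for all }r>0\}.
\end{align*}
These sets are closed and have bounded complements. By Lebesgue's Differentiation Theorem they cover almost all of $\R^n$. It thus suffices to fix $k$ and to prove the claim almost everywhere in $E:=E_k$. The function $\delta:=\operatorname{dist}(\cdot,E)$ is $1$--Lipschitz and has compact support.

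\emph{A comparison map.} Let $U$ be as in Lemma~\ref{lem:average}, for some fixed $e$. If $t>\delta(y)$, then $\ball_t(y)\subset\ball_{2t}(y')$ for some $y'\in E$. Since $\A$, acting in the space variable, commutes with averaging, this and \eqref{eq:dt} give
\begin{align}\label{eq:bounded}
|\A U(y,t)|+|\partial_tU(y,t)|\leq c\,t^{-n}\mu(\ball_t(y))\leq ck\qquad\text{for }t>\delta(y).
\end{align}
The maps $g_\varepsilon(y):=U(y,\delta(y)+\varepsilon)$, $0<\varepsilon<1$, are Lipschitz and supported in a common ball. By the chain rule, at almost every $y$,
\begin{align*}
\A g_\varepsilon(y)=(\A U)(y,\delta(y)+\varepsilon)+\A[\nabla\delta(y)]\,(\partial_tU)(y,\delta(y)+\varepsilon).
\end{align*}
So \eqref{eq:bounded} yields $|\A g_\varepsilon|\leq ck$, and also $|g_\varepsilon-g_{\varepsilon'}|\leq ck|\varepsilon-\varepsilon'|$. Therefore $g_\varepsilon$ converges uniformly to a continuous map $g$ as $\varepsilon\downarrow0$. By Lemma~\ref{lem:average}\ref{it:L2}, $\D g_\varepsilon$ is bounded in $\lebe^2$, so $g\in\sobo^{1,2}(\R^n,V)$. At each Lebesgue point $y$ of $u$, integration of \eqref{eq:dt} gives
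\begin{align}\label{eq:error}
|u(y)-g(y)|\leq c\int_0^{\delta(y)}t^{-n}\mu(\ball_t(y))\dif t.
\end{align}

\emph{Tangency.} Almost every $x\in E$ is a density point of $E$ and a Lebesgue point of both $u$ and $\D g$. Fix such an $x$, and note that $u(x)=g(x)$ by \eqref{eq:error}. Let $\delta_r:=\sup_{\ball_r(x)}\delta\leq r$. For $y\in\ball_r(x)$, the ball $\ball_{\delta(y)}(y)$ is contained in $\ball_{2r}(x)\setminus E$, a set of measure $o(r^n)$. Hence $\delta_r=o(r)$. For $t\leq r$, Fubini's Theorem gives $\int_{\ball_r(x)}\mu(\ball_t(y))\dif y\leq c\,t^n\mu(\ball_{2r}(x))$, so that by \eqref{eq:error}
\begin{align*}
\fint_{\ball_r(x)}|u-g|\dif y\leq c\,\delta_r\,\frac{\mu(\ball_{2r}(x))}{r^n}\leq ck\,\delta_r=o(r).
\end{align*}

It remains to recall why the Sobolev map $g$ is $\lebe^1$--differentiable at $x$ (cp.\ \cite[Thm.~6.2]{EG}). With $M:=\D g(x)$, integration along rays from $x$ gives
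\begin{align*}
\fint_{\ball_r(x)}|g(y)-g(x)-M(y-x)|\dif y\leq r\int_0^1\fint_{\ball_{sr}(x)}|\D g-M|\dif y\dif s=o(r).
\end{align*}
To justify the inequality, integrate over $s\in(\sigma,1)$ for mollifications of $g$, pass to the limit in the mollification, and then let $\sigma\downarrow0$, using that $g$ is continuous.
\end{proof}

A cut--off now raises the exponent from $1$ to $q$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u\in\bv^\A_{\locc}(\R^n)$. By Lemma~\ref{lem:L1} and Lebesgue's Differentiation Theorem, for almost every $x$ there are an affine map $P$ with $P(x)=u(x)$ and a vector $a\in W$ such that $v:=u-P$ satisfies
\begin{align}\label{eq:good}
\int_{\ball_r(x)}|v|\dif y=o(r^{n+1}),\qquad|\A v-a\Ln|(\ball_r(x))=o(r^n).
\end{align}
Indeed, $a$ is the density of $\A u$ at $x$ minus the constant $\A P$. Choose $\chi_r\in\hold^\infty_c(\ball_{2r}(x),[0,1])$ with $\chi_r=1$ on $\ball_r(x)$ and $|\nabla\chi_r|\leq c/r$. By \eqref{eq:leibniz},
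\begin{align*}
\A(\chi_rv)=\chi_ra\,\Ln+\nu_r,\qquad\text{where }\nu_r:=\chi_r(\A v-a\Ln)+\A[\nabla\chi_r]v\,\Ln,
\end{align*}
and $|\nu_r|(\R^n)=o(r^n)$ by \eqref{eq:good}. Since $\chi_rv$ has compact support, the measure $\A(\chi_rv)$ has integral zero. This forces $|a|\int\chi_r\dif y\leq|\nu_r|(\R^n)$, and Proposition~\ref{prop:sobolev} gives
\begin{align*}
\|v\|_{\lebe^q(\ball_r(x))}\leq c\,|\A(\chi_rv)|(\R^n)\leq2c\,|\nu_r|(\R^n)=o(r^n).
\end{align*}
Dividing by $r^{n/q}=r^{n-1}$, we obtain $\big(\fint_{\ball_r(x)}|u-P|^q\dif y\big)^{1/q}=o(r)$, as required.
\end{proof}

\end{document}
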